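\documentclass{amsart}

\usepackage{latexsym,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{A Short Proof of the A$_2$ Bailey Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{A$_2$ Bailey lemma, $q$-Vandermonde convolution}
\subjclass{Primary 05A30, 05A19; Secondary 33D15}

\begin{abstract}
We give a short proof of the A$_2$ Bailey lemma of Andrews, Schilling and
Warnaar. Bailey pairs of both types are handled by one calculation, whose
only input is the $q$-Vandermonde convolution.
\end{abstract}

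\maketitle

\section{Introduction}
The Rogers--Ramanujan identities state that, for $|q|<1$ and $\sigma=0,1$,
\begin{equation*}
\sum_{n=0}^{\infty}\frac{q^{n(n+\sigma)}}{(1-q)(1-q^2)\cdots(1-q^n)}
=\prod_{n=0}^{\infty}\frac{1}{(1-q^{5n+1+\sigma})(1-q^{5n+4-\sigma})}.
\end{equation*}
Their proof by Bailey's lemma~\cite{Bailey49} can be
iterated~\cite{Andrews84,Paule85}, and so embeds them in infinite families
of identities. Andrews, Schilling and Warnaar found an analogue of this
lemma for the root system A$_2$ (ref.~\cite{ASW99}, theorem~4.3), and
deduced from it Rogers--Ramanujan-type identities for the W$_3$ algebra.

The A$_2$ lemma concerns two kinds of Bailey pairs, called type~I and
type~II, and its original proof consists of two unrelated calculations.
For type~I, a fourfold sum is decoupled twice and evaluated by four
$_2\phi_1$ summations. For type~II, a double sum is first rewritten by a
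limiting case of the $q$-Kummer--Thomae--Whipple $_3\phi_2$ transformation
and then summed twice.

Other approaches place one type or the other in a larger theory. The type~I
summation is a principal specialization of the expansion of elementary
symmetric functions in Hall--Littlewood polynomials, whose coefficients are
given in ref.~\cite{HKKOTY99}. Pairs of this type were studied in all ranks
by Warnaar~\cite{Warnaar04} using Kostka polynomials. The type~II summation
follows from his A$_2$ identity for Hall--Littlewood
functions~\cite{Warnaar06}. It also follows from work of Feigin, Feigin,
Jimbo, Miwa and Mukhin: the type~II kernel satisfies the $q$-Toda recursion
(ref.~\cite{FFJMM09a}, proposition~7.1), and this recursion implies the
summation (ref.~\cite{FFJMM09b}, appendix~A).

In this paper the two types are treated together. We write both kernels as
single sums against the same weights, interchange the order of summation,
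and find that the inner sum is a constant. Every summation that occurs is a
direct substitution into the $q$-Vandermonde convolution, which is proved by
cutting a word into blocks. No transformation formula, recursion or
symmetric function is needed, and no sum has to be converted to
hypergeometric form.

We first recall the convolution and its relation to the classical Bailey
lemma (sec.~\ref{secA1}). We then state and prove the A$_2$ lemma
(sec.~\ref{secA2}). Finally we note that the same calculation gives the
two-parameter A$_2$ Bailey chain of ref.~\cite{Warnaar23}
(sec.~\ref{secap}).

\subsection{Notation}
We take $0<|q|<1$ and write $(z)_{\infty}=\prod_{s\geq 0}(1-zq^s)$ and
$(z)_n=(z)_{\infty}/(zq^n)_{\infty}$ for $n\in\Integer$. Thus $1/(q)_n$
vanishes for negative $n$. For integers $N\geq 0$ and $u$ we set
\begin{equation*}
\qbin{N}{u}=\frac{(q)_N}{(q)_u(q)_{N-u}},
\end{equation*}
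which is zero unless $0\leq u\leq N$. The parameter $a$ is an indeterminate,
or any complex number other than $q^{-1},q^{-2},\dots$. Summation variables
are integers, and every sum below has finitely many nonzero terms.

\section{The A$_1$ Bailey lemma}\label{secA1}
Everything in this section is classical.

\begin{lemma}[$q$-Vandermonde convolution]
For integers $N_1,\dots,N_p\geq 0$ and $u$,
\begin{equation}\label{V}
\sum_{u_1+\cdots+u_p=u} q^{\sum_{s<t}(N_s-u_s)u_t}
\prod_{s=1}^p\qbin{N_s}{u_s}=\qbin{N_1+\cdots+N_p}{u}.
\end{equation}
\end{lemma}

\begin{proof}
Give a word in the letters $0,1$ the weight $q^e$, where $e$ is the number
of pairs consisting of a $0$ and a later $1$. The words of length $N$ with
$u$ ones have total weight $\qbin{N}{u}$ (ref.~\cite{Andrews76}, sec.~3.4).
Cut a word into consecutive blocks of lengths $N_1,\dots,N_p$. If block $s$
contains $u_s$ ones, then $\sum_{s<t}(N_s-u_s)u_t$ of the pairs have their
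letters in different blocks.
\end{proof}

We record two consequences of the case $p=2$. First let $N,B\geq 0$, take
$N_1=N$ and $(u_1,u_2)=(N-x,B+x)$, and let $N_2$ tend to infinity. This
gives the Durfee rectangle identity
\begin{equation}\label{D}
\sum_{x=0}^N\qbin{N}{x}\frac{q^{x(x+B)}}{(q)_{B+x}}=\frac{1}{(q)_{B+N}}.
\end{equation}
With $x=L-k$, $N=M-k$, $B=2k+\ell$ and $a=q^{\ell}$ it reads
\begin{equation*}
\sum_{L=k}^M\frac{a^Lq^{L^2}}{(q)_{M-L}}\,\frac{1}{(q)_{L-k}(aq)_{L+k}}
=\frac{a^kq^{k^2}}{(q)_{M-k}(aq)_{M+k}},
\end{equation*}
which is the form of the A$_1$ Bailey lemma that the A$_2$ lemma
generalizes.

Next fix an integer $d\geq 0$, and for $i,j,h\geq 0$ put
\begin{equation*}
P(i,j)=\frac{(q)_{i+j+d}}{(q)_i(q)_j(q)_{i+d}(q)_{j+d}},\qquad
W_h(i,j)=\frac{1}{(q)_h(q)_{h+d}(q)_{i-h}(q)_{j-h}}.
\end{equation*}
Apply \eqref{V} to a block of length $i+d$ with $i-h$ ones and a block of
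length $j$ with $h$ ones, and divide by $(q)_{i+d}(q)_j$. The two orders of
the blocks give
\begin{equation}\label{P}
P(i,j)=\sum_{h=0}^{\min(i,j)}q^{h(h+d)}\,W_h(i,j)
=\sum_{h=0}^{\min(i,j)}q^{(i-h)(j-h)}\,W_h(i,j).
\end{equation}

\section{The A$_2$ Bailey lemma}\label{secA2}
\subsection{Motivation}
The A$_2$ lemma involves a double sum with weight $q^{i^2-ij+j^2}$, and the
type~II kernel contains the factor $P(i,j)$. Only the product
$q^{-ij}P(i,j)$ prevents us from using \eqref{D} in each variable
separately. The second expansion in \eqref{P} removes this obstacle, because
$q^{(i-h)(j-h)}$ cancels the cross term. What remains after \eqref{D} has
been used twice is the first expansion in \eqref{P}.

The type~I kernel turns out to be a sum against the same weights $W_h$.
In its case the cross term need not be cancelled, since it is exactly what
\eqref{V} produces for three blocks.

\subsection{Statement and proof}
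The following definition and theorem are those of ref.~\cite{ASW99},
sec.~4.2. Throughout, $L=(L_1,L_2)$ and $M=(M_1,M_2)$ are pairs of
nonnegative integers, and $k\in\Integer^3$ satisfies $k_1\geq k_2\geq k_3$
and $k_1+k_2+k_3=0$.

\begin{definition}[A$_2$ Bailey pairs]
Let
\begin{align*}
K^{\I}_{L,k}&=\sum_r\frac{q^{r_1r_{23}}}
{(q)_{r_1}(q)_{r_2}(aq)_{r_3}(q)_{r_{12}}(q)_{r_{13}}(q)_{r_{23}}},\\[1mm]
K^{\II}_{L,k}&=\frac{(aq)_{L_1+L_2}}
{(aq)_{L_1+k_1}(aq)_{L_1+k_2}(q)_{L_1+k_3}
(q)_{L_2-k_1}(q)_{L_2-k_2}(aq)_{L_2-k_3}},
\end{align*}
where $r$ runs over the integer solutions of
\begin{equation}\label{r}
\begin{gathered}
r_1+r_{12}+r_{13}=L_2-k_1,\qquad r_2+r_{12}+r_{23}=L_2-k_2,\\
r_3+r_{13}+r_{23}=L_2-k_3,\\
r_1+r_2+r_3=2L_1-L_2,\qquad r_{12}+r_{13}+r_{23}=2L_2-L_1.
\end{gathered}
\end{equation}
For $T=\I,\II$, sequences $(\alpha_k)$ and $(\beta_L)$ are called an A$_2$
Bailey pair of type $T$ relative to $a$ if
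$\beta_L=\sum_k K^T_{L,k}\,\alpha_k$ for all $L$.
\end{definition}

Both kernels vanish unless $L_1+k_3\geq 0$ and $L_2-k_1\geq 0$. For type~I
this is because \eqref{r} makes these two numbers equal to
$r_1+r_2+r_{12}$ and $r_1+r_{12}+r_{13}$.

\begin{theorem}[Andrews, Schilling and Warnaar]\label{main}
If $(\alpha,\beta)$ is an A$_2$ Bailey pair of type $T\in\{\I,\II\}$
relative to $a$, then
\begin{align*}
\alpha'_k&=a^{k_1+k_2}q^{\frac12(k_1^2+k_2^2+k_3^2)}\,\alpha_k,\\
\beta'_M&=f^T_M\sum_{L_1=0}^{M_1}\sum_{L_2=0}^{M_2}
\frac{a^{L_1}q^{L_1^2-L_1L_2+L_2^2}}{(q)_{M_1-L_1}(q)_{M_2-L_2}}\,\beta_L
\end{align*}
is an A$_2$ Bailey pair of type $\II$ relative to $a$, where
$f^{\I}_M=1/(aq)_{M_1+M_2}$ and $f^{\II}_M=1$.
\end{theorem}

\begin{proof}
Fix $M$ and $k$. We must show that $\alpha_k$ has the same coefficient on
both sides of $\beta'_M=\sum_kK^{\II}_{M,k}\,\alpha'_k$. The two
coefficients are rational in $a$, so we may take $a=q^{\ell}$ with $\ell$ a
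nonnegative integer. Then $1/(aq)_N=(q)_{\ell}/(q)_{N+\ell}$ for all
$N\in\Integer$. Put
\begin{gather*}
(i,j)=(L_1+k_3,\,L_2-k_1),\qquad (n,m)=(M_1+k_3,\,M_2-k_1),\\
b=k_2-k_3+\ell,\qquad c=k_1-k_2,\qquad d=b+c,
\end{gather*}
so that $b,c\geq 0$ and
\begin{equation*}
a^{L_1}q^{L_1^2-L_1L_2+L_2^2}
=a^{k_1+k_2}q^{\frac12(k_1^2+k_2^2+k_3^2)}\,q^{i^2-ij+j^2+bi+cj}.
\end{equation*}
Only terms with $i,j\geq 0$ contribute, and for these $L_1,L_2\geq 0$ is
automatic since $k_3\leq 0\leq k_1$. If $n<0$ or $m<0$, both coefficients
vanish. Otherwise the claim is
\begin{equation}\label{goal}
f^T_M\sum_{i=0}^n\sum_{j=0}^m
\frac{q^{i^2-ij+j^2+bi+cj}}{(q)_{n-i}(q)_{m-j}}\,K^T_{L,k}=K^{\II}_{M,k}.
\end{equation}
In the new variables,
\begin{equation}\label{new}
f^{\I}_M=\frac{(q)_{\ell}}{(q)_{n+m+d}},\qquad
K^{\II}_{L,k}=\frac{(q)_{\ell}^2\,P(i,j)}{(q)_{i+b}(q)_{j+c}}.
\end{equation}

\emph{Step 1: a common form for the kernels.}
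For both types,
\begin{equation}\label{common}
K^T_{L,k}=\sum_{h=0}^{\min(i,j)}W_h(i,j)\,g^T_h(i-h,j-h),
\end{equation}
where
\begin{equation*}
g^{\I}_h(x,y)=(q)_{\ell}\qbin{2h+d}{h+c+y-x},\qquad
g^{\II}_h(x,y)=\frac{(q)_{\ell}^2\,q^{xy}}{(q)_{h+b+x}(q)_{h+c+y}}.
\end{equation*}
For type~II this is the second expansion in \eqref{P}. For type~I set
$h=r_1+r_{12}$. The conditions \eqref{r} are then equivalent to
\begin{equation*}
r_2=i-h,\quad r_{13}=j-h,\quad r_3+\ell+r_{23}=h+d,\quad
r_{12}+r_{23}=h+c+j-i.
\end{equation*}
Hence the terms with a given $h$ vanish unless $0\leq h\leq\min(i,j)$, in
which case they add up to
\begin{equation*}
(q)_{\ell}\,W_h(i,j)\sum_{r_{12}+r_{23}=h+c+j-i}
q^{(h-r_{12})r_{23}}\qbin{h}{r_{12}}\qbin{h+d}{r_{23}}.
\end{equation*}
This sum is \eqref{V} with $p=2$, and \eqref{common} follows.

\emph{Step 2: interchanging the sums.}
With $i=h+x$ and $j=h+y$ we have
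\begin{gather*}
i^2-ij+j^2+bi+cj=h(h+d)+x(x+h+b)+y(y+h+c)-xy,\\
\frac{W_h(i,j)}{(q)_{n-i}(q)_{m-j}}=W_h(n,m)\qbin{n-h}{x}\qbin{m-h}{y}.
\end{gather*}
By \eqref{common}, the left-hand side of \eqref{goal} therefore equals
\begin{equation}\label{outer}
\sum_{h=0}^{\min(n,m)}q^{h(h+d)}\,W_h(n,m)\,f^T_M\,G^T_h,
\end{equation}
where
\begin{equation*}
G^T_h=\sum_{x,y}q^{x(x+h+b)+y(y+h+c)-xy}
\qbin{n-h}{x}\qbin{m-h}{y}\,g^T_h(x,y).
\end{equation*}

\emph{Step 3: the inner sum does not depend on $h$.}
For type~II the factors $q^{-xy}$ and $q^{xy}$ cancel, and the sum is
$(q)_{\ell}^2$ times a product of two copies of \eqref{D}. For type~I it is
$(q)_{\ell}$ times the sum \eqref{V} with
\begin{align*}
(N_1,N_2,N_3)&=(m-h,\;2h+d,\;n-h),\\
(u_1,u_2,u_3)&=(m-h-y,\;h+c+y-x,\;x),
\end{align*}
since then $\sum_{s<t}(N_s-u_s)u_t=y(h+c+y)+(h+b+x-y)x$. Thus
\begin{equation*}
G^{\II}_h=\frac{(q)_{\ell}^2}{(q)_{n+b}(q)_{m+c}},\qquad
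G^{\I}_h=(q)_{\ell}\qbin{n+m+d}{m+c}.
\end{equation*}
In both cases $f^T_M\,G^T_h=(q)_{\ell}^2/\bigl((q)_{n+b}(q)_{m+c}\bigr)$.
When this constant is taken out of \eqref{outer}, the remaining sum is
$P(n,m)$ by the first expansion in \eqref{P}. By \eqref{new} the product
is $K^{\II}_{M,k}$, which proves \eqref{goal}.
\end{proof}

The expansions \eqref{common} are not new individually. For type~I it is,
up to relabelling, the formula of Hatayama {\em et al.}~\cite{HKKOTY99} for
the A$_2$ supernomial, and ref.~\cite{ASW99}, sec.~4.1, notes that this
formula follows from the sum over $r$ by $q$-Chu--Vandermonde. For type~II
it is an instance of \eqref{P}, and the other expansion in \eqref{P} appears
for $b=c=0$ as the rank-two case of a formula of Labelle~\cite{Labelle25}.
We also mention that Ding and Sun~\cite{DS26} prove a B$_2$ Bailey lemma by
transforming a single-sum kernel term by term, with the help of
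transformations of Jackson and Heine. What shortens the present proof is
that the two A$_2$ kernels share the weights $W_h$, and that with the
expansions \eqref{common} the inner sums are constant.

\section{An application}\label{secap}
The A$_2$ Bailey tree of ref.~\cite{Warnaar23} extends a form of the
type~II summation with two free parameters. This form needs no further
calculation. Let
\begin{equation*}
\Phi_{n,m}(z,w)=\frac{(zwq)_{n+m}}
{(q)_n(zq)_n(zwq)_n\,(q)_m(wq)_m(zwq)_m}.
\end{equation*}

\begin{corollary}
For integers $n,m\geq 0$ and indeterminates $z,w$,
\begin{equation*}
\sum_{i=0}^n\sum_{j=0}^m
\frac{z^iw^jq^{i^2-ij+j^2}}{(q)_{n-i}(q)_{m-j}}\,\Phi_{i,j}(z,w)
=\Phi_{n,m}(z,w).
\end{equation*}
\end{corollary}

\begin{proof}
For $T=\II$, with the kernel given by \eqref{new}, steps 1--3 prove
\eqref{goal} for arbitrary integers $b,c\geq 0$ and $d=b+c$. Multiplied by
$(q)_b(q)_c(q)_d/(q)_{\ell}^2$, this is the assertion for
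$(z,w)=(q^b,q^c)$. Both sides are rational in $z$ and $w$, so they agree
identically.
\end{proof}

\end{document}
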